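\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Detecting the early inspiral of a gravitational-wave signal
with an optimal warning time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how early an inspiral can be announced at a given false
alarm probability, and we construct a convolutional network that
reaches this limit. The data are whitened time series in Gaussian
noise, and an alert may be sent at any instant. For a large threshold
$A$ on the partial inspiral signal-to-noise ratio, we obtain the best
mean warning time of all algorithms, up to a relative error
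$o(A^{-2})$. It is attained by a running Bayes factor that weights each
source by its abundance divided by its whitened power at threshold. The
proof allows for degenerate parameters and exponentially many
templates. Searches with a few frequency cutoffs miss the limit at
leading order: in an example modelled on a published Advanced LIGO
search, the optimal warning is 26\% longer at that order. The network
needs no training, and its mean cost in noise is asymptotically that of
a coarse template bank.
\end{abstract}

\section{Introduction}
The gravitational wave (GW) event GW170817 was followed by emission
across the electromagnetic spectrum~\cite{mma}, but telescopes learnt
of it only after the merger. A binary neutron star (BNS) spends minutes
in the band of the LIGO and Virgo interferometers, and it will spend
hours in that of their successors. An alert can therefore precede the
merger, and its usefulness depends on the time that it leaves to the
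observers.

Operating pipelines obtain such alerts by \emph{matched filtering} with
truncated templates~\cite{cannon,sachdev}. The truncation is made at a
few fixed frequencies, six in the PyCBC Live search of the fourth
observing run~\cite{trevor}. We call such a search a \emph{ladder}. A
signal that becomes detectable between two rungs must wait for the next
one.

Convolutional neural networks (CNNs) offer another route. Baltus
\emph{et al.}~\cite{baltus} showed that a short CNN can recognise the
early inspiral in a fixed window of whitened strain. At a false alarm
probability (FAP) of 1\%, its true alarm probability (TAP) begins to
fall at a partial inspiral signal-to-noise ratio (PI SNR) of 15 to 20.
Later networks use lower frequencies~\cite{baltus22} or engineered
features~\cite{falcon}. The recent network of~\cite{gerini} approximates
the Bayes factor at a fixed cutoff, with a sensitivity comparable to
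that of a matched-filter baseline.

The Bayes factor is the best statistic for a decision taken at one fixed
time~\cite{searle,dent}. In early warning, the time of the decision must
also be chosen. To our knowledge, neither the best attainable warning
time nor a search that attains it has been established.

The closest results come from sequential analysis.
Robbins~\cite{robbins} studied rules that stop when a mixture of
likelihood ratios crosses a threshold. Pollak~\cite{pollak} proved that
they are minimax up to a bounded term. Fellouris and
Tartakovsky~\cite{ft12} reduced this term to $o(1)$, and they also
treated weighted mean sample sizes~\cite{ft13}. These theorems concern
identically distributed data, a cost linear in time, and a fixed finite
set or one-parameter exponential family of alternatives. General
time-dependent rewards are considered in~\cite{clerico}, for a single
alternative. An inspiral is non-stationary, it ends, and its warning
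time is non-linear in the accumulated information. Its early part leaves
some parameters undetermined, and the number of templates can contribute
as much to the threshold as the FAP does.

In this work, we solve the problem in the limit of a large threshold. We
prove an upper bound on the mean warning time that applies to every
causal algorithm, trained or not, and we build a finite network that
meets it. The main step is to show that the Occam factor of the true
source is a submartingale whose mean hardly changes over the times at
which a good search can fire. This requires neither a regular Fisher
matrix nor identifiable parameters.

Sec.~\ref{sec:model} describes the signals and our assumptions.
Sec.~\ref{sec:method} introduces the network and studies its statistic.
Sec.~\ref{sec:results} proves optimality and compares with existing
searches, and Sec.~\ref{sec:conclusion} concludes. All results are
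analytical.

\section{Signal model}\label{sec:model}

\subsection{Partial inspiral SNR and warning time}
After causal whitening~\cite{tsukada}, we model a frame of data as
\begin{equation}
dX_t=h_\theta(t)\,dt+dW_t,\qquad 0\le t\le H,
\end{equation}
where $W$ is a standard vector Brownian motion. Its components are the
two quadratures of each detector, so that $|h_\theta(t)|^2$ is the
whitened power of the chirp, without oscillation at the carrier
frequency. The parameters $\theta\in\Theta$, merger time included,
follow a population law $\pi$. We write $\Pb_\theta$ for the law of the
data, and $\Pb_0$ for pure noise.

Let $\langle f,g\rangle_t=\int_0^t f\cdot g\,ds$, with norm
$\|f\|_t$, and let $\langle f,X\rangle_t=\int_0^t f\cdot dX$. The PI SNR
and the log-likelihood ratio at time $t$ are
\begin{equation}
\rho_\theta(t)=\|h_\theta\|_t,\qquad
\ell_t(\theta)=\langle h_\theta,X\rangle_t-\tfrac12\rho_\theta^2(t).
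\end{equation}

A \emph{search} is a stopping time $T$, possibly randomised. It is the
time of the first alert, with $T=\infty$ if there is none. Every causal
pipeline is of this form. Its FAP is $\Pb_0(T<\infty)$, and its value is
\begin{equation}
U(T)=\int\E_\theta\big[r_\theta(\rho_\theta^2(T))\big]\,\pi(d\theta),
\end{equation}
where $\rho_\theta(\infty)=\rho_\theta(H)$ and the reward $r_\theta$ is
non-increasing. Our main example is the \emph{warning time}, for which
$r_\theta(u)$ is the time left before the merger when $\rho_\theta^2$
reaches $u$. It is capped at the signal duration, and it is zero after
the merger.

\subsection{Time-window definition}
We consider a sequence of problems with FAP $\alpha$, indexed by a scale
$A\to\infty$, and we set $\kappa=A^{1/4}$. The constants $C$ and all
$O$ and $o$ terms are uniform in $\theta$. The exponents below are
chosen for convenience.

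Each source has a nominal threshold $a=a_\theta\in[A,CA]$ and a
\emph{time window} $[t_-,t_+]\subset[0,H]$, defined by
\begin{equation}
\rho_\theta^2(t_\pm)=a^2\pm A^{5/4}.
\end{equation}
We thus consider sources loud enough to reach the threshold. For another
template $\theta'$, let $\Delta=h_{\theta'}-h_\theta$. We use three
nested sets $B\subset K\subset\cN$ around $\theta$. The set $\cN$ is a
neighbourhood to be chosen, and the \emph{ball} and the \emph{core} are
\begin{align}
B&=\{\theta'\in\Theta:\ \|\Delta\|_{t_+}\le1\},\\
K&=\{\theta'\in\cN:\ \|\Delta\|^2_{t_-}\le A^{1/3}\}.
\end{align}
Our assumptions are the following.
\begin{itemize}
\item[H1.] The set $\cN$ can be covered by at most $e^\kappa$ sets of
diameter at most 1 in $\|\cdot\|_{t_+}$. Moreover
$\pi(\cN)\le e^\kappa\pi(B)$ and
$|a^2/2+\ln(\alpha\pi(B))|\le\kappa$.
\item[H2.] With
$m(\theta')=\sup_{t\le t_+}\langle h_\theta,h_{\theta'}\rangle_t$, we
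have $\alpha\int_{\Theta\setminus\cN}e^{m}\,d\pi\le A^{-7}$.
\item[H3.] On $K$, we have
$\|\Delta\|^2_{t_+}-\|\Delta\|^2_{t_-}\le\epsilon_A$, where
$\epsilon_A\to0$.
\item[H4.] We have $0\le r_\theta\le C$. For $|u-a^2|\le A^{5/4}$ and
$k=1,2,3$, we have $|r_\theta^{(k)}(u)|\le CA^{-2k}$. The slope
$c_\theta=-r_\theta'(a^2)$ is at least $A^{-2}/C$.
\end{itemize}
H1 bounds the local complexity, and it ties $a$ to the FAP and to the
trials factor $1/\pi(B)$. H2 says that distant templates respond weakly
to the signal. H3 says that templates which agree before the window do
not separate abruptly inside it.

\subsection{Inspiral families}
These assumptions hold for smooth waveforms with an unknown merger time
$t_c$. We call a family \emph{standard} if
\begin{equation}
h_\theta(t)=A\,s_\lambda(t-t_c),\qquad A^2=2\ln(V/\alpha),
\end{equation}
with $\alpha\le A^{-7}$ and with the following properties.
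\begin{itemize}
\item The merger time ranges over an interval of length $V\ge1$. The
other parameters $\lambda$ (masses, spins, distance, angles) range over
a fixed closed box in $\mathbb{R}^{d-1}$. The density of $\pi$ lies
between $1/(CV)$ and $C/V$.
\item The fixed function $s_\lambda(t)$ is of class $C^3$ in
$(\lambda,t)$ and vanishes outside a bounded range of $t$. The frame
contains all the signals.
\item The integral $\int_{-\infty}^t|s_\lambda|^2$ reaches 1 at a time
$t=-\tau_\lambda<0$, and $s_\lambda(-\tau_\lambda)\ne0$.
\end{itemize}
Distances are scaled with the threshold, so that the \emph{nominal
warning time} $\tau_\lambda$ stays fixed. Different $\lambda$ may give
the same waveform, and $V$ may be exponentially large in $A^2$. Running
one search on each successive interval of merger times gives a false
alarm rate of at most $\alpha/V$.

\begin{proposition}\label{prop:standard}
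For large $A$, a standard family with the warning time as reward
satisfies H1--H4, with $a=A$ and
$c_\theta=|h_\theta(t_c-\tau_\lambda)|^{-2}$.
\end{proposition}
\begin{proof}
Let $\cN$ contain the templates whose merger time differs from $t_c$ by
at most the length of the support of $s$. The other templates are
orthogonal to $h_\theta$ at all times, which gives H2. The map
$\theta\mapsto h_\theta$ is $CA$-Lipschitz in $\|\cdot\|_H$. Hence $\cN$
is covered by $O(A^d)$ sets of unit diameter, and
$A^{-d}/(CV)\le\pi(B)\le\pi(\cN)\le C/V$. This gives H1.

By compactness, $\tau_\lambda$ is bounded away from zero, and so is
$|s_\lambda|$ in a fixed neighbourhood of $-\tau_\lambda$. Inverting
$\rho_\theta^2(t)/A^2$ there gives H4, the value of $c_\theta$, and
$t_+-t_-=O(A^{-3/4})$.

For $\theta'\in K$, let $\varphi=\Delta/A$ and $l=A^{-1/4}$. On
$[t_--l,t_-+l]$, $\varphi$ differs from its quadratic Taylor polynomial
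by $O(l^3)$. All norms on quadratic polynomials are equivalent, so after
rescaling we have on this interval
\[
|\varphi|^2\le C\big(\|\varphi\|_{t_-}^2/l+l^6\big)=O(A^{-17/12}).
\]
The increment in H3 is thus $O(A^{2-3/4-17/12})=O(A^{-1/6})$.
\end{proof}

\section{Methodology and convolutional network}\label{sec:method}

\subsection{The statistic and its weights}
A probability law $w$ on $\Theta$ is \emph{admissible} if
$1/C\le dw/d\pi\le C$. It defines a running Bayes factor and a search,
\begin{equation}
L_t=\int e^{\ell_t(\theta')}w(d\theta'),\quad
T_w=\inf\{t:\alpha L_t\ge1\}.
\end{equation}
Ville's inequality states that a non-negative martingale of mean $\mu$
ever reaches a level $x$ with probability at most $\mu/x$. Since $L$ is
a continuous $\Pb_0$-martingale of mean 1, the FAP of $T_w$ is at most
$\alpha$. This bound is valid for every $A$, and it covers all the alert
times at once.

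We shall prove that the best weights are
\begin{equation}\label{eq:weights}
w^*(d\theta)=\frac{c_\theta}{\bar c}\,\pi(d\theta),\qquad
\bar c=\int c_\theta\,d\pi .
\end{equation}
They are admissible by H4. For the warning time, they are proportional
to $\pi/|h_\theta|^2$, with the power taken at threshold. They favour
the sources that accumulate SNR slowly, because these gain the most time
from a lower threshold. Corrections of a prior by information rates are
known for identically distributed data~\cite{lorden,ft13}.

Let $L^I_t$ be the part of $L_t$ that comes from a set $I\subset\Theta$.
The logarithmic Occam factor of the true source, and its mean at the
start of the window, are
\begin{equation}
\Omega_t=\ell_t(\theta)-\ln L^K_t,\qquad D_\theta=\E_\theta\Omega_{t_-}.
\end{equation}
The quantity $D_\theta$ involves no stopping time. For a regular Fisher
matrix $\Gamma$, its familiar Laplace approximation is
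$\frac12\ln\det(\Gamma/2\pi e)$ minus the log-density of $w$ at
$\theta$~\cite{clarke}. We shall not need this approximation. Our
results are expressed through
\begin{align}
\bar\rho_\theta^{\,2}&=2\ln(1/\alpha)+2D_\theta,\label{eq:rhobar}\\
R_\theta(w)&=r_\theta(\bar\rho_\theta^{\,2})
+2\bar\rho_\theta^{\,2}\,r_\theta''(\bar\rho_\theta^{\,2}).\label{eq:R}
\end{align}

\subsection{Architecture of the network}\label{sec:arch}
Matched filters can be written as neural layers~\cite{yan}, and a coarse
search can select the places where a fine one is
run~\cite{mohanty,kacanja}. We combine these ideas in three stages.
\begin{itemize}
\item \emph{Gates.} We split $\Theta$ into finitely many cells, at most
$e^\kappa$ of which meet any $\cN$. Cell $j$ has a filter $g_j$ of unit
norm, supported on $[0,t_j]$. For some $z\ge A^{1/4}$, every $\theta'$
in the cell must satisfy $\langle h_{\theta'},g_j\rangle_{t_j}\ge2z$ and
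$\rho_{\theta'}(t_j)\le A/2$. The cell opens at time $t_j$ if
$\langle g_j,X\rangle_{t_j}\ge z$.
\item \emph{Fine filters.} Each $\theta'$ is assigned to one of finitely
many nodes $n(\theta')$ of its cell, with
$\|h_{n(\theta')}-h_{\theta'}\|_H\le e^{-6\kappa}$. When a cell opens,
we compute $\ell_t(n)$ for its nodes from the buffered data, and we keep
it up to date.
\item \emph{Output.} We sum $e^{\ell_t(n)}$ over the open cells, each
node carrying the $w^*$-mass assigned to it. The alert time $\tilde T$
is the first time at which this sum $\tilde L_t$ reaches $1/\alpha$.
\end{itemize}
For a standard family, $\ell_t(n)$ is the output of a causal convolution
with a bias. Its kernel is the waveform cut $t_c-t$ seconds before the
merger. The network is therefore made of two convolutional layers, an
exponential activation and a weighted pooling. All its weights are
explicit.

\subsection{The statistic in the time window}
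We fix $\theta$ and an admissible $w$, work under $\Pb_\theta$, and drop
the index $\theta$. As in~\cite{ps}, we separate the likelihood of the
true source from a slowly varying remainder. Let
\[
\Lambda_t(\theta')=e^{\ell_t(\theta')-\ell_t(\theta)}
=e^{\langle\Delta,W\rangle_t-\|\Delta\|_t^2/2}.
\]
Then $M^I_t=\int_I\Lambda_t\,dw$ is a martingale of mean $w(I)$, and
$\Omega_t=-\ln M^K_t$. We also set $Z_t=\langle h_\theta,W\rangle_t$ and
\[
\xi=\sup_{t\le t_+}\ \max_{I\in\{K,\cN\}}\big|\ln\big(M^I_t/w(B)\big)\big|.
\]

\begin{lemma}\label{lem:window}
The following statements hold for large $A$.

(i) For $x\ge0$, $\Pb(\xi>2\kappa+x)\le Ce^{-x}$. For $t\le t_+$ and
$I\in\{K,\cN\}$,
\begin{equation}\label{eq:level}
\ln(\alpha L^I_t)=\tfrac12\big(\rho^2(t)-a^2\big)+Z_t+O(\xi+\kappa).
\end{equation}

(ii) Every stopping time $S$ with values in $[t_-,t_+]$ satisfies
$D\le\E\,\Omega_S\le D+\epsilon_A/2$.

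(iii) There is an event $\cG$ of probability $1-O(A^{-3})$ on which
$\xi\le3\kappa$, $\alpha L^K_{t_+}\ge A^3$, and
\begin{align}
\alpha L_t&\le2A^{-4}&&(t\le t_-),\label{eq:early}\\
L_t-L^K_t&\le A^{-4}/\alpha+L^K_t/A&&(t_-\le t\le t_+).\label{eq:rest}
\end{align}
\end{lemma}

\begin{proof}
(i) We have $M^B\le M^K\le M^{\cN}$. Let $\bar\Delta$ be the $w$-average
of $\Delta$ over $B$, so that $\|\bar\Delta\|_{t_+}\le1$. Jensen's
inequality gives
\[
\ln\big(M^B_t/w(B)\big)\ge\langle\bar\Delta,W\rangle_t-\tfrac12 ,
\]
and $\langle\bar\Delta,W\rangle_t$ falls below $-x$ before $t_+$ with
probability at most $e^{-x^2/2}$. In the other direction, $M^{\cN}$
exceeds $e^xw(\cN)$ with probability at most $e^{-x}$, and
$w(\cN)\le Ce^\kappa w(B)$. This proves the tail bound.
Eq.~\eqref{eq:level} follows from H1 and from
$\ln L^I_t=\rho^2(t)/2+Z_t+\ln M^I_t$.

(ii) The process $\Omega=-\ln M^K$ is a submartingale, and it is
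dominated by an integrable variable up to $t_+$. Hence
$\E\,\Omega_{t_-}\le\E\,\Omega_S\le\E\,\Omega_{t_+}$. Let
$d\nu=\Lambda_{t_-}dw/M^K_{t_-}$ be the posterior on $K$ at time $t_-$.
By Jensen's inequality,
\[
\Omega_{t_+}-\Omega_{t_-}
=-\ln\!\int\frac{\Lambda_{t_+}}{\Lambda_{t_-}}\,d\nu
\le-\!\int\ln\frac{\Lambda_{t_+}}{\Lambda_{t_-}}\,d\nu .
\]
Given the data up to $t_-$, the last expression has mean
$\frac12\int(\|\Delta\|_{t_+}^2-\|\Delta\|_{t_-}^2)\,d\nu$. By H3, this
is at most $\epsilon_A/2$.

(iii) We have $\xi\le3\kappa$ and $\sup_{t\le t_+}|Z_t|\le A^{9/8}$,
except with probability $O(e^{-\kappa/C})$. Eq.~\eqref{eq:level} then
gives $\alpha L^K_{t_+}\ge A^3$, and $\alpha L^{\cN}_t\le A^{-4}$ for
$t\le t_-$.

For the distant templates and $t\le t_+$,
\[
L^{\Theta\setminus\cN}_t\le\int_{\Theta\setminus\cN}e^{m(\theta')}\,
e^{\langle h_{\theta'},W\rangle_t-\|h_{\theta'}\|_t^2/2}\,w(d\theta').
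\]
By H2, the right-hand side is a martingale of mean at most
$CA^{-7}/\alpha$. It stays below $A^{-4}/\alpha$, except with
probability $CA^{-3}$. This proves Eq.~\eqref{eq:early}.

For the remaining templates, we use a testing argument as
in~\cite{ggv}. Cover $\cN\setminus K$ by at most $e^\kappa$ subsets
$I_j$ of diameter at most 1. Choose a difference $\Delta_j$ from each,
so that $x_j=\|\Delta_j\|_{t_-}>A^{1/6}$. Let $F$ be the event that, for
all $j$,
\[
\langle\Delta_j,X\rangle_{t_-}-\langle\Delta_j,h_\theta\rangle_{t_-}
\le x_j^2/2 .
\]
The left-hand side is Gaussian with variance $x_j^2$. Under
$\Pb_\theta$ its mean is zero, so
$\Pb_\theta(F^c)\le e^{\kappa-A^{1/3}/8}$. Under $\Pb_{\theta'}$ with
$\theta'\in I_j$, its mean is at least $x_j^2-x_j$, so
$\Pb_{\theta'}(F)\le e^{-A^{1/3}/10}$. Therefore
\[
\E\big[1_FM^{\cN\setminus K}_{t_-}\big]
=\int_{\cN\setminus K}\!\Pb_{\theta'}(F)\,dw
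\le w(\cN)\,e^{-A^{1/3}/10}.
\]
By Ville's inequality started at $t_-$, the process
$1_FM^{\cN\setminus K}_t$ stays below $e^\kappa$ times this bound,
except with probability $e^{-\kappa}$. Since
$M^K_t\ge w(B)e^{-3\kappa}$, we obtain in the window
\[
L^{\cN\setminus K}_t/L^K_t\le Ce^{5\kappa-A^{1/3}/10}\le1/A .
\]
This proves Eq.~\eqref{eq:rest}.
\end{proof}

The next lemma shows that the value of a search that fires in the window
depends only on the level of the statistic when it fires.

\begin{lemma}\label{lem:value}
Let $T$ be a stopping time, which may depend on $\theta$. Let
$S=\min(\max(T,t_-),t_+)$ and $y=\ln(\alpha L^K_S)$. Suppose that $S=T$
and $|y|\le4\ln A$ on an event $G$ of probability $1-p$. Then
\begin{equation}\label{eq:value}
\E\,r(\rho^2(T))=R-2c\,\E[y1_G]+o(A^{-2})+O(\eta(p)),
\end{equation}
where $\eta(p)=p+A^{-3/4}p^{3/4}+A^{-3/2}p^{1/4}$.
\end{lemma}

\begin{proof}
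Put $u=\rho^2(S)$, and let $\|\cdot\|_{(k)}$ be the $L^k(\Pb)$ norm. The
definitions give the identity
\[
u/2+Z_S=\ln(1/\alpha)+\Omega_S+y .
\]
Optional stopping gives $\E Z_S=0$ and $\E Z_S^2=\E u=a^2+O(A^{5/4})$.
With Lemma~\ref{lem:window}(ii), we find
\begin{equation}\label{eq:m1}
\E(u-\bar\rho^{\,2})=2\,\E y+o(1).
\end{equation}
By Lemma~\ref{lem:window}(i) and H1, $\bar\rho^{\,2}=a^2+O(\kappa)$.
Eq.~\eqref{eq:level} then reads
\[
u-\bar\rho^{\,2}=-2Z_S+2y+O(\xi+\kappa).
\]
As $|u-a^2|\le A^{5/4}$, this shows that $\|y\|_{(4)}=O(A^{5/4})$, and
that
\begin{equation}\label{eq:m2}
\E(u-\bar\rho^{\,2})^2=4\bar\rho^{\,2}
+O\big(A^{5/4}(1+\|y\|_{(2)})\big).
\end{equation}
We now expand $r$ to second order around $\bar\rho^{\,2}$. By H4, the
remainder is $O(A^{-6+15/4})=o(A^{-2})$, and
$r'(\bar\rho^{\,2})=-c+O(A^{-15/4})$. Eqs.~\eqref{eq:m1} and
\eqref{eq:m2} give
\[
\E\,r(u)=R-2c\,\E y+o(A^{-2})+O\big(A^{-11/4}\|y\|_{(2)}\big).
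\]
By H\"older's inequality,
$\|y\|_{(2)}\le4\ln A+CA^{5/4}p^{1/4}$ and
$\E[|y|1_{G^c}]\le CA^{5/4}p^{3/4}$. Finally, replacing $S$ by $T$
changes the mean reward by $O(p)$.
\end{proof}

The function $\eta$ is concave and increasing, and
$\eta(CA^{-3})=O(A^{-9/4})$. The last term of Eq.~\eqref{eq:value} is
therefore negligible on average whenever $p$ is $O(A^{-3})$ on average.

\section{Results and discussion}\label{sec:results}

\subsection{The optimal warning time}
\begin{theorem}\label{th:main}
Assume H1--H4.

(a) For every admissible $w$, the search $T_w$ has FAP at most $\alpha$,
and, uniformly in $\theta$,
\[
\E_\theta\,r_\theta(\rho_\theta^2(T_w))=R_\theta(w)+o(A^{-2}).
\]

(b) The supremum over all searches with FAP at most $\alpha$ satisfies
\begin{equation}\label{eq:main}
\sup_TU(T)=\int R_\theta(w^*)\,\pi(d\theta)+o(A^{-2}).
\end{equation}
In particular, $T_{w^*}$ is optimal up to $o(A^{-2})$.
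\end{theorem}

\begin{proof}
(a) On $\cG$, the search fires inside the window, and
$\alpha L_{T_w}=1$ by continuity. Eq.~\eqref{eq:rest} gives $y=O(1/A)$,
and we apply Lemma~\ref{lem:value} with $G=\cG$.

(b) By (a), only the upper bound remains to be proved. Take $w=w^*$ and
any search $T$ with FAP at most $\alpha$. Let $T'$ be the earlier of $T$
and the first time at which $\alpha L_t\ge A^3$. Then $U(T')\ge U(T)$,
and the FAP of $T'$ is at most $\alpha(1+A^{-3})$.

Since $L$ is the likelihood ratio of $\int\Pb_\theta\,dw^*$ with respect
to $\Pb_0$,
\begin{equation}\label{eq:budget}
\int\E_\theta\Big[\frac{1_{T'<\infty}}{\alpha L_{T'}}\Big]dw^*
=\frac{\Pb_0(T'<\infty)}{\alpha}\le1+A^{-3}.
\end{equation}
On $\cG_\theta$ we have $T'\le t_+$. Let $G_\theta$ be the part of
$\cG_\theta$ on which $\alpha L_{T'}\ge A^{-3}$, and let
$p_\theta=1-\Pb_\theta(G_\theta)$. Markov's inequality and
Eq.~\eqref{eq:budget} give $\int p_\theta\,dw^*=O(A^{-3})$. The same
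bound holds for $\int p_\theta\,d\pi$, because $w^*$ is admissible.

On $G_\theta$, we have $A^{-3}\le\alpha L_{T'}\le A^3$.
Eq.~\eqref{eq:early} then forces $T'>t_-$, and Eq.~\eqref{eq:rest} gives
$y=\ln(\alpha L_{T'})+O(1/A)$. Lemma~\ref{lem:value} thus applies to
$T'$. We integrate it over $\pi$ and use $c_\theta\,d\pi=\bar c\,dw^*$:
\[
U(T')=\int\! R_\theta\,d\pi
-2\bar c\!\int\!\E_\theta[y1_{G_\theta}]\,dw^*+o(A^{-2}).
\]
From $\ln x\ge1-1/x$ and Eq.~\eqref{eq:budget},
\begin{align*}
\int\E_\theta[y1_{G_\theta}]\,dw^*
&\ge\int(1-p_\theta)\,dw^*-1-A^{-3}-\frac CA\\
&\ge-\frac{C'}A .
\end{align*}
Since $\bar c=O(A^{-2})$, this proves Eq.~\eqref{eq:main}. No error term
depends on the choice of $T$.
\end{proof}

For a standard family, Eq.~\eqref{eq:main} gives the longest possible
mean warning time. Its leading term is $\int\tau_\lambda\,d\pi$. The
remainder is smaller than the effect of multiplying the FAP by any fixed
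factor other than 1.

The theorem also gives the limit for the figure of merit
of~\cite{baltus}. Suppose that $\rho_\theta^2(H)\le CA^2$, and take
$r_\theta(u)=C-u/A^2$, for which $w^*=\pi$. The smallest possible
mean-square PI SNR at the alert is then
\begin{equation}
2\ln(1/\alpha)+2\int D_\theta\,d\pi+o(1).
\end{equation}

\subsection{Performance and cost of the network}
\begin{theorem}\label{th:net}
Assume H1--H4. The network of Sec.~\ref{sec:arch} has FAP at most
$\alpha$, and $U(\tilde T)=\sup_TU(T)-o(A^{-2})$. For a standard family,
it can be built with $O(V)$ gate filters, and the mean number of fine
filters that it evaluates in noise is $o(V)$.
\end{theorem}

\begin{proof}
Opening all the gates can only increase $\tilde L$, and it turns
$\tilde L$ into a $\Pb_0$-martingale of mean 1. This gives the FAP.

Fix $\theta$, and consider a cell $j$ that contains some $\theta'\in K$.
If $t_j>t_-$, then $\rho_\theta(t_-)\le A/2+A^{1/6}$, which contradicts
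the definition of $t_-$. Hence $t_j\le t_-$. The gate output has unit
variance, and its mean is at least $2z-A^{1/6}\ge3z/2$. All the cells
that meet $K$ are thus open by $t_-$, except with probability
$e^{\kappa-z^2/8}=O(A^{-3})$.

The error due to the nodes is bounded by the submartingale
\[
Y_t=\int_K\big|\Lambda_t(n(\theta'))-\Lambda_t(\theta')\big|\,
w^*(d\theta').
\]
The $L^1$ distance between the laws of the data for two waveforms is at
most the norm of their difference. Therefore
$\E_\theta Y_{t_+}\le w^*(\cN)e^{-6\kappa}$. By Doob's maximal
inequality, $\sup_{t\le t_+}Y_t\le Cw^*(B)e^{-4\kappa}$, except with
probability $e^{-\kappa}$. On $\cG$, this is at most $M^K_t/A$.

With probability $1-O(A^{-3})$, we thus have
$\tilde L_t\ge(1-1/A)L^K_t$ throughout the window. Then $\tilde T$ is no
later than the first time $T^\circ\ge t_-$ at which
$(1-1/A)\alpha L^K_t\ge1$. On $\cG$, $T^\circ$ lies in the window and
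has $y=O(1/A)$. Lemma~\ref{lem:value} shows that the mean reward of
$\tilde T$ is at least $R_\theta(w^*)-o(A^{-2})$, and
Theorem~\ref{th:main} gives the claim.

For a standard family, take as cells $O(V)$ boxes of a small fixed size,
so that each waveform lies within $A/8$ of the central one. Let $g_j$ be
the central waveform, cut when its PI SNR is $A/4$ and then normalised.
The gate conditions hold with $z=A/16$. A cell needs at most
$(CAe^{6\kappa})^d$ nodes, and noise opens it with probability at most
$e^{-z^2/2}$. The mean number of fine filters is therefore at most
$V\exp(O(A^{1/4})-A^2/512)=o(V)$.
\end{proof}

A ladder with a fixed minimal match also uses a number of filters
proportional to $V$. Reaching the optimum thus leaves the order of the
filter count unchanged.

\subsection{Comparison with existing searches}
We first consider ladders, in a standard family. Let
$0=\tau_0<\tau_1<\dots<\tau_k$ be the rungs, and let
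$\lfloor x\rfloor$ be the largest rung that does not exceed $x$. For
given masses, a network that decides at one prescribed stage of the
inspiral, as in~\cite{baltus,gerini}, has a single non-zero rung.

\begin{corollary}\label{cor:ladder}
Suppose that a search has FAP at most $\alpha$, and that its warning
time lies within $\delta$ of a rung with probability $1-o(1)$. Then
\[
U(T)\le\int\big(\lfloor\tau_\lambda+\delta\rfloor+\delta\big)\,d\pi+o(1),
\]
whereas $U(\tilde T)=\int\tau_\lambda\,d\pi+o(1)$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{th:main}(b) shows that $T\ge T'>t_-$, except
with average probability $O(A^{-3})$. The warning time is then at most
$\tau_\lambda+o(1)$, so the rung used is at most
$\tau_\lambda+\delta+o(1)$. We conclude by the right-continuity of
$\lfloor\cdot\rfloor$ and dominated convergence.
\end{proof}

As an illustration, the search of~\cite{sachdev} has rungs near 10, 14,
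28, 44 and 58~s. It expects 23.6, 18.2, 9.1, 4.8 and 3.2 events per year
at these rungs, which is roughly proportional to $1/\tau$. We therefore
give $\tau_\lambda$ the density $12\,\tau^{-2}$ between 10 and 60~s, and
we neglect $\delta$. At leading order, the optimal mean warning time is
$12\ln6=21.5$~s. That of the ladder is at most
\[
12\Big(\frac4{14}+\frac{14}{28}+\frac{16}{44}+\frac{14}{58}
+\frac2{60}\Big)=17.1\ \mathrm{s}.
\]
The optimum is 26\% longer. At finite $A$ we expect a smaller gain,
because a ladder pays a smaller trials factor.

One could remove the rungs and monitor the usual astrophysical Bayes
factor continuously. This is still not optimal.

\begin{corollary}\label{cor:weights}
Let $w$ be admissible, and suppose that $f=dw/dw^*$ varies by a factor
$1+o(1)$ on every core. Then
\[
U(T_{w^*})-U(T_w)=2\bar c\,\mathrm{KL}(w^*\|w)+o(A^{-2}),
\]
where $\mathrm{KL}$ is the Kullback--Leibler divergence.
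\end{corollary}
\begin{proof}
Replacing $w^*$ by $w$ changes $D_\theta$ by $-\ln f(\theta)+o(1)$. It
therefore changes $R_\theta$ by $2c_\theta\ln f(\theta)+o(A^{-2})$. We
integrate over $\pi$ and use Theorem~\ref{th:main}(a).
\end{proof}

In a standard family, the condition holds for $w=\pi$ whenever the early
inspiral determines the power at threshold. The loss is then of order
$A^{-2}$, unless this power is the same for all sources.
Table~\ref{tab:summary} collects these comparisons.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|}
\hline
Search & Loss of mean warning time\\
\hline\hline
Fixed window or fixed ladder & order $1$\\\hline
Running Bayes factor with $w=\pi$ & order $A^{-2}$\\\hline
Network of Sec.~\ref{sec:arch} & $o(A^{-2})$\\\hline
\end{tabular}
\smallskip
\caption{Loss with respect to the best causal search at the same FAP,
under the conditions of Corollaries~\ref{cor:ladder}
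and~\ref{cor:weights} and of Theorem~\ref{th:net}.}
\label{tab:summary}
\end{table}

Finally, an elementary bound valid at finite SNR relates these searches
to the curves of~\cite{baltus}. Give equal weights to $Q$ templates,
without gates, and let $\rho_0^2=2\ln(Q/\alpha)$. Suppose that at time
$t$ the signal has PI SNR $\rho$, and that some template $g$ has a match
of at least $\mu$ with it and a norm $\|g\|_t\in[\rho_0/1.1,\,1.1\rho_0]$.
The alert has been sent if
\[
\frac{\langle g,X\rangle_t}{\|g\|_t}\ge
\frac12\Big(\|g\|_t+\frac{\rho_0^2}{\|g\|_t}\Big).
\]
The right-hand side is at most $1.005\rho_0$, so
\begin{equation}
\mathrm{TAP}\ge\Phi(\mu\rho-1.005\rho_0),
\end{equation}
where $\Phi$ is the normal distribution function. Take $\mu=0.95$ and
$Q=10^{12}$, which leaves room for $10^5$ mass pairs, $10^4$ arrival
times, 32 phases and 30 amplitudes. The TAP then exceeds 99\% at a PI
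SNR of 11 for a FAP of 1\%, and at 12.1 for a FAP of $10^{-6}$. The CNNs
of~\cite{baltus} need 15 to 20 at a FAP of 1\%. This bound only reflects
the known sensitivity of coherent filtering. The advance over matched
filtering is in Theorems~\ref{th:main} and~\ref{th:net}.

\section{Conclusion}\label{sec:conclusion}
We have obtained the longest mean warning time that any search can give
for an inspiral in Gaussian noise, up to a relative error $o(A^{-2})$. A
gated convolutional network with explicit weights reaches it. This
network improves on frequency ladders at leading order, and on the
running astrophysical Bayes factor at order $A^{-2}$. No other
architecture or training method can improve on it at either order.

The FAP bound holds at every SNR, but the optimality statements are
asymptotic. We have not bounded their remainders at thresholds near 8,
and the 26\% gain is a leading-order value for a model population. An
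injection campaign is needed to measure the gain and the running time in
practice. We have also assumed a known noise spectrum and no glitches,
and we have left out the sources that merge before reaching the
threshold.

Eq.~\eqref{eq:main} provides a benchmark for trained networks, and
Eq.~\eqref{eq:weights} suggests the population on which to train them. A
natural next step is to include sky localisation in the reward, since it
determines how much of the warning a telescope can use.

\end{document}
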